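\documentclass[reprint,amsmath,amssymb,aps,prc]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Physical functional priors with near-optimal truncation for Bayesian inference of hot and dense QCD matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussian processes are flexible priors for the QCD equation of state, but their samples can be unstable or acausal. Rejecting such samples destroys the Gaussian measure. Existing pushforward constructions keep it, but they treat a single thermodynamic variable and give up the optimality of the Karhunen--Lo\`eve (KL) expansion.

We construct a pushforward that overcomes both limitations. For any number of chemical potentials, it is a smooth bijection from a latent Hilbert space onto the stable and causal equations of state in that regularity class that match prescribed hadron-gas and lattice input. Every KL truncation of the latent field gives a physical equation of state with independent normal parameters. Its mean squared error, in a norm that controls the speed of sound, never exceeds that of the unconstrained process. We prove a matching lower bound for all linear parametrizations, and for all nonlinear functions of linear combinations of the latent coefficients. The ratio of our error to the best one tends to one, and a fixed number of extra parameters closes the gap at every order. The support of the prior includes equations of state with first-order transitions.
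\end{abstract}

\maketitle

\section{Introduction}

Heavy-ion collisions (HIC) probe the thermodynamic and transport properties of QCD matter, and Bayesian calibration of hydrodynamic simulations is the usual way to extract them \cite{Paquet}. The unknowns include functions, such as the shear viscosity $\eta/s(T)$ and the equation of state (EoS). Since the simulations are expensive, a prior for these functions must be reducible to a few parameters on which an emulator can be trained. Each parameter value should also describe matter that the simulation can evolve.

Guimar\~aes, Perin and Luzum \cite{GPL} proposed to obtain the parameters from the Karhunen--Lo\`eve (KL) expansion of a Gaussian process (GP), and compared two ways of imposing constraints. Rejection leaves the coefficients with an unknown, non-Gaussian distribution. A pushforward keeps a latent Gaussian measure, but its truncations lose their guarantee of optimality. They built a pushforward for $\eta/s(T)$. For the EoS they analyzed the zero-density prior of Gong, Roch and Shen \cite{Gong}, finding that about $30\%$ of its samples are rejected. A fully physical EoS prior, and the extension to finite density, were left open.

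With one thermodynamic variable, one can sample a latent speed of sound and integrate it \cite{Landry}. It is then difficult to match known results at both ends of the interval \cite{Finch}, a problem solved for cold matter by the non-Gaussian bridge process of Ref.~\cite{Gorda}. With several variables the second derivatives of the pressure are tied by integrability conditions and cannot be sampled freely. The closest work in this setting is that of Altiparmak, Ecker and Rezzolla \cite{AER}. They write stability and causality of $P(T,\mu)$ as one linear matrix inequality, and explore families with six or eight parameters by a random walk that tests the inequality on a grid. A neural-network EoS with three chemical potentials, in which stability is encouraged by a penalty, is given in Ref.~\cite{Adzhymambetov}. None of these provides a latent Gaussian representation of the physical EoS at finite temperature and density.

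In this paper, we construct such a representation and show that the trade-off found in Ref.~\cite{GPL} can be removed. The pushforward is the proximal map of a barrier for the matrix inequality. It is a diffeomorphism onto the physical set and does not increase distances (Theorem~\ref{thm:map}). Our main result is that truncating the latent field is then optimal up to a fixed number of parameters, and asymptotically optimal with constant one (Theorem~\ref{thm:opt}). We also show that the prior reaches first-order transitions, and we bound the change that rejection can cause in a KL spectrum. The work is analytical, and we report no simulations.

\section{Methodology}

Several of our tools come from other fields. Proximal maps, and the fact that they do not increase distances, are due to Moreau \cite{Moreau}. Distributions defined through projections and proximal maps were studied in Refs.~\cite{Xu,Everink1,Everink2}, mainly in order to place probability on boundaries or on sets of lower dimension. We need the opposite behavior, because the boundary of the physical set contains thermodynamically degenerate EoS. The proximal map of a barrier was used as a smooth network layer in Ref.~\cite{Bertocchi}. That power barriers prevent H\"older functions from touching a constraint is known in optimal control \cite{Schiela,Azmi}. To our knowledge, the resulting function-space prior for the EoS and the two-sided truncation theorem are new.

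We first treat a general constraint and then specialize to QCD.

\subsection{Constrained random processes and the KL expansion}

Let $\Omega$ be a closed box in $\mathbb R^d$. Distances and integrals are taken in coordinates in which it is the unit cube. Let $Y$ be a separable, infinite-dimensional Hilbert space of functions on $\Omega$, with norm $\|\cdot\|$. Let $L$ be a linear map that assigns to $f\in Y$ a field of symmetric $r\times r$ matrices, with
\begin{equation}
\begin{aligned}
\|Lf(x)\|_{\rm op}&\le c_L\|f\|,\\
\|Lf(x)-Lf(y)\|_{\rm op}&\le c_L\|f\|\,|x-y|^{1/2}.
\end{aligned}
\label{eq:holder}
\end{equation}
We write $X_f=I+Lf$ and define the physical set
\begin{equation}
K=\{f\in Y:\ X_f(x)\succ0\ \text{for all }x\in\Omega\},
\end{equation}
where $\succ0$ means positive definite. The \emph{margin} of $f$ is
\begin{equation}
m(f)=\min\Big\{1,\ \min_{x\in\Omega}\lambda_{\min}[X_f(x)]\Big\}.
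\end{equation}
It is continuous on $Y$ by Eq.~\eqref{eq:holder}. Hence $K=\{m>0\}$ is open. It is also convex and contains $f=0$.

The latent field $\phi$ is a centered GP with samples in $Y$ and an injective covariance operator $C$. Its KL expansion in $Y$ is
\begin{equation}
\phi=\sum_{k\ge1}\sqrt{\lambda_k}\,\xi_k e_k ,
\end{equation}
where the $e_k$ are an orthonormal basis, $\lambda_1\ge\lambda_2\ge\dots>0$, and the $\xi_k$ are independent $\mathcal N(0,1)$ variables. If $\phi_N$ denotes the sum of the first $N$ terms, then
\begin{equation}
\E\|\phi-\phi_N\|^2=\Lambda_N\equiv\sum_{k>N}\lambda_k .
\end{equation}
Because $C$ is injective, every nonempty open subset of $Y$ has positive probability \cite{Bogachev}.

\subsection{Barrier pushforward}

Set $\kappa=2d+1$ and $b(t)=t^{-\kappa}+\kappa t-\kappa-1$. For $t>0$ this function is nonnegative, and $b(1)=b'(1)=0$. Define the barrier
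\begin{equation}
B(f)=\int_\Omega\tr b\big(X_f(x)\big)\,dx,\qquad f\in K .
\label{eq:barrier}
\end{equation}
For a fixed strength $\tau>0$, the pushforward is
\begin{equation}
F(\phi)=\operatorname*{arg\,min}_{f\in K}\Big[\tfrac12\|f-\phi\|^2+\tau B(f)\Big],
\label{eq:F}
\end{equation}
and our prior is the distribution of $F(\phi)$.

Matrix inversion is smooth on continuous, uniformly invertible matrix fields, so $B$ is smooth on $K$. With $X=X_f$, its derivatives are
\begin{align}
\langle\nabla B,g\rangle&=\kappa\int_\Omega\tr\big[(I-X^{-\kappa-1})Lg\big]dx,\\
\langle g,\nabla^2B\,g\rangle&=\kappa\sum_{j=1}^{\kappa+1}\int_\Omega
\big\|X^{-\frac j2}(Lg)X^{-\frac{\kappa+2-j}{2}}\big\|_{\rm F}^2\,dx ,
\label{eq:hess}
\end{align}
where $\|\cdot\|_{\rm F}$ is the Frobenius norm. Thus $B$ is convex and $\nabla B(0)=0$. Each entry of $Lg(x)$ is a linear functional of $g$ with norm at most $c_L$. Parseval's identity then gives $\sum_k\|Le_k(x)\|_{\rm F}^2\le r^2c_L^2$, and Eq.~\eqref{eq:hess} implies
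\begin{equation}
\tr\nabla^2B(f)\le\kappa(\kappa+1)\,r^2c_L^2\,m(f)^{-\kappa-2}.
\label{eq:trace}
\end{equation}

An integral barrier can in general stay finite while the constraint is saturated at isolated points. Our choice of $\kappa$ excludes this.

\begin{lemma}\label{lem:margin}
There is a constant $c_d\ge1$, depending only on $d$, such that every $f\in K$ satisfies
\begin{equation}
\frac1{m(f)}\le c_d\,[\kappa+1+B(f)]\,(1+c_L\|f\|)^{2d}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $m=m(f)<1$. Let the minimum be attained at $x_0$, and put $\rho=[m/(1+c_L\|f\|)]^2<1$. By Eq.~\eqref{eq:holder}, $\lambda_{\min}[X_f(x)]\le2m$ whenever $|x-x_0|\le\rho$. These points occupy a volume of at least $v_d\rho^d$ in $\Omega$, for some $v_d>0$. Since $b\ge0$ and $t^{-\kappa}\le b(t)+\kappa+1$,
\begin{equation}
\kappa+1+B(f)\ge\frac{v_d\rho^d}{(2m)^{\kappa}}
=\frac{2^{-\kappa}v_d}{m\,(1+c_L\|f\|)^{2d}} .
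\end{equation}
\end{proof}

\begin{theorem}\label{thm:map}
The minimizer in Eq.~\eqref{eq:F} exists and is unique for every $\phi\in Y$. The map $F$ is a smooth bijection from $Y$ onto $K$, with smooth inverse
\begin{equation}
F^{-1}(f)=f+\tau\nabla B(f).
\label{eq:inverse}
\end{equation}
It satisfies $F(0)=0$ and
\begin{gather}
\|F(\phi)-F(\phi')\|\le\|\phi-\phi'\|,\label{eq:lip}\\
\frac1{m(F(\phi))}\le c_d\Big[\kappa+1+\frac{\|\phi\|^2}{2\tau}\Big](1+c_L\|\phi\|)^{2d}.
\label{eq:margin}
\end{gather}
\end{theorem}

\begin{proof}
Call the bracket in Eq.~\eqref{eq:F} $\mathcal I(f)$. Take a minimizing sequence with $\mathcal I(f_j)\le\mathcal I(0)=\|\phi\|^2/2$. Then $B(f_j)$ and $\|f_j\|$ are bounded, so Lemma~\ref{lem:margin} bounds $m(f_j)$ away from zero. Convexity of $B$ and the parallelogram law give
\begin{equation}
\tfrac18\|f_i-f_j\|^2\le\tfrac12[\mathcal I(f_i)+\mathcal I(f_j)]-\inf\mathcal I .
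\end{equation}
The sequence therefore converges. Its limit has positive margin, so it lies in $K$ and minimizes $\mathcal I$. The same inequality shows uniqueness.

Since $K$ is open and $\mathcal I$ is convex, $f\in K$ is the minimizer if and only if $f+\tau\nabla B(f)=\phi$. This proves that $F$ is a bijection with inverse \eqref{eq:inverse}, and that $F(0)=0$. The derivative $I+\tau\nabla^2B\succeq I$ of the inverse is invertible. By the inverse function theorem $F$ is smooth, with
\begin{equation}
DF(\phi)=\big[I+\tau\nabla^2B(F(\phi))\big]^{-1}.
\label{eq:jac}
\end{equation}
This operator has norm at most one, which gives Eq.~\eqref{eq:lip}. Finally, Eq.~\eqref{eq:margin} follows from Lemma~\ref{lem:margin}, using $\|F(\phi)\|\le\|\phi\|$ and $\tau B(F(\phi))\le\mathcal I(0)$.
\end{proof}

It follows that every nonempty open subset of $K$ has positive prior probability. Moreover, $1/m(F(\phi))$ has finite moments of all orders, because $\|\phi\|$ does. Applying Eq.~\eqref{eq:lip} to $\phi$ and $F^{-1}(\phi)$ shows that a latent sample which is already physical moves by at most $\tau\|\nabla B(\phi)\|$. The parameter $\tau$ thus sets how strongly samples are repelled from the boundary, and it is part of the prior specification.

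\subsection{Accuracy of finite-dimensional representations}

\subsubsection{Pushforward model}

We represent $f=F(\phi)$ by
\begin{equation}
f_N=F(\phi_N),\qquad \epsilon_N^2=\E\|f-f_N\|^2 .
\end{equation}
The function $f_N$ is physical for every $(\xi_1,\dots,\xi_N)\in\mathbb R^N$. We compare it with all random approximations $g$ of the following two kinds:
\begin{enumerate}
\item[(a)] $g$ takes values in a fixed affine subspace of $Y$ of dimension at most $N$, with coefficients that depend on the sample in any way;
\item[(b)] $g$ is any measurable function of $N$ fixed combinations $a_i\cdot\xi$, with $a_i\in\ell^2$.
\end{enumerate}
Class (a) contains the KL expansion recomputed for the constrained process, which is the optimal representation in Ref.~\cite{GPL}. Class (b) contains every nonlinear reconstruction from $N$ continuous linear functionals of $\phi$, including $f_N$. The competitors need not be physical. Let $\mathcal E_N$ be the infimum of $\E\|f-g\|^2$ over both classes, and define
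\begin{equation}
J=\E\,DF(\phi),\qquad \Delta=\tr(I-J^2).
\end{equation}
One may think of $\Delta$ as the effective number of directions that the constraints compress.

\begin{theorem}\label{thm:opt}
The number $\Delta$ is finite, and for every $N$
\begin{equation}
\Lambda_{N+\lceil\Delta\rceil}\le\mathcal E_N\le\epsilon_N^2\le\Lambda_N .
\label{eq:main1}
\end{equation}
There is also a nonincreasing sequence $D_N\to0$ such that
\begin{equation}
\mathcal E_N\ge\Lambda_N-D_N\lambda_{N+1}.
\label{eq:main2}
\end{equation}
\end{theorem}

No assumption on the decay of the $\lambda_k$ is needed. Equation~\eqref{eq:main1} gives $\epsilon^2_{N+\lceil\Delta\rceil}\le\mathcal E_N$: with $\lceil\Delta\rceil$ additional parameters, our representation is at least as accurate as every $N$-parameter competitor. By Eq.~\eqref{eq:main2}, one additional parameter suffices as soon as $D_N\le1$. Since $\lambda_{N+1}\le\Lambda_N$, we also have
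\begin{equation}
\epsilon_N^2-\mathcal E_N=o(\lambda_{N+1}),\qquad \epsilon_N^2/\mathcal E_N\to1 .
\end{equation}

The upper bound is a familiar consequence of Lipschitz continuity \cite{Zahm}. The lower bounds start from Gaussian integration by parts, as in the variance inequality of Cacoullos \cite{Cacoullos}. They are sharp because $J$ differs from the identity by a trace-class operator.

\begin{proof}
The bound $\epsilon_N^2\le\Lambda_N$ follows from Eq.~\eqref{eq:lip}, and $\mathcal E_N\le\epsilon_N^2$ holds because $f_N$ is in class (b). We prove the lower bounds in four steps.

\emph{Step 1: the mean Jacobian.} By Eq.~\eqref{eq:jac}, $J$ is symmetric, $J\preceq I$, and $\langle v,Jv\rangle>0$ for $v\neq0$. We also have $I-DF\preceq\tau\nabla^2B$ and $I-J^2\preceq2(I-J)$. Therefore
\begin{equation}
\Delta\le2\tau\,\E\tr\nabla^2B(f)<\infty
\end{equation}
by Eqs.~\eqref{eq:trace} and \eqref{eq:margin}. The operator $J^2$ thus has an eigenbasis, with eigenvalues $t_i\in(0,1]$ and $\sum_i(1-t_i)=\Delta$. It follows that
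\begin{equation}
D\equiv-\sum_i\ln t_i<\infty .
\end{equation}

\emph{Step 2: reduction to a linear problem.} The derivative of $F$ is bounded, so we can integrate by parts in $\xi_k$ to get $\E[\xi_kf]=\sqrt{\lambda_k}\,Je_k$. Identify $a\in\ell^2$ with $\sum_ka_ke_k$. Then
\begin{equation}
\E[(a\cdot\xi)f]=Ra,\qquad R=JC^{1/2},
\end{equation}
and $R$ is a Hilbert--Schmidt operator. We use Bessel's inequality
\begin{equation}
\E\|Z\|^2\ge\sum_l\big\|\E[\zeta_lZ]\big\|^2 ,
\label{eq:bessel}
\end{equation}
valid for a $Y$-valued variable $Z$ and orthonormal scalar random variables $\zeta_l$. We may assume that $\E\|g\|^2$ is finite, since otherwise the error is infinite.

In class (a), let $Q$ be the orthogonal projection that annihilates the directions of the subspace. Then $Qg$ is constant. Equation~\eqref{eq:bessel} with $Z=Q(f-g)$ and $\zeta_l=\xi_l$ gives $\E\|f-g\|^2\ge\|QR\|_{\rm HS}^2$.

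In class (b), let $Q$ project onto the orthogonal complement of the $a_i$, and let $v_l$ be an orthonormal basis of that complement. The variables $\zeta_l=v_l\cdot\xi$ are orthonormal, centered and independent of $g$. Taking $Z=f-g$ gives $\E\|f-g\|^2\ge\|RQ\|_{\rm HS}^2$.

Both $QR$ and $RQ$ differ from $R$ by an operator of rank at most $N$. By the Eckart--Young theorem,
\begin{equation}
\mathcal E_N\ge\sum_{k>N}\sigma_k^2 ,
\label{eq:sv}
\end{equation}
where $\sigma_1\ge\sigma_2\ge\dots$ are the singular values of $R$.

\emph{Step 3: proof of Eq.~\eqref{eq:main1}.} Let $\Pi$ project onto $N$ leading eigenvectors of $RR^*=JCJ$, and put $W=I-J(I-\Pi)J$. Then
\begin{equation}
\sum_{k>N}\sigma_k^2=\tr[(I-\Pi)JCJ]=\tr C-\sum_k\lambda_kW_{kk},
\end{equation}
with $W_{kk}=\langle e_k,We_k\rangle$. We have $0\preceq W\preceq I$ and $\tr W=\Delta+\tr(J\Pi J)\le\Delta+N$. The weights $W_{kk}$ therefore lie in $[0,1]$ and sum to at most $N+\lceil\Delta\rceil$. Since the $\lambda_k$ are nonincreasing, $\sum_k\lambda_kW_{kk}$ is at most the sum of the first $N+\lceil\Delta\rceil$ of them. Together with Eq.~\eqref{eq:sv}, this proves the first inequality in Eq.~\eqref{eq:main1}.

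\emph{Step 4: proof of Eq.~\eqref{eq:main2}.} The $\sigma_k^2$ are the eigenvalues of $R^*R=C^{1/2}J^2C^{1/2}\preceq C$. The min-max principle gives $\sigma_k^2\le\lambda_k$. Write $[\,\cdot\,]_n$ for the $n\times n$ block in the modes $e_1,\dots,e_n$. By the same principle, the $k$th largest eigenvalue of such a block cannot exceed that of the full positive compact operator. Applying this first to $R^*R$ and then to $I-J^2$,
\begin{equation}
\prod_{k\le n}\sigma_k^2\ge\det[R^*R]_n=\det[J^2]_n\prod_{k\le n}\lambda_k\ge e^{-D}\prod_{k\le n}\lambda_k .
\end{equation}
The numbers $\beta_k=\ln(\lambda_k/\sigma_k^2)$ are thus nonnegative, and their sum is at most $D$. Hence $D_N=\sum_{k>N}\beta_k$ decreases to zero. Finally, $\lambda_k-\sigma_k^2=\lambda_k(1-e^{-\beta_k})\le\lambda_k\beta_k$. Summing over $k>N$ and using Eq.~\eqref{eq:sv} gives Eq.~\eqref{eq:main2}.
\end{proof}

\subsubsection{Rejection model}

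Reference~\cite{GPL} observed numerically that rejection changes the KL eigenvalues very little. The following bound holds for any constraint and in any Hilbert norm, including $L^2$.

\begin{proposition}\label{prop:rej}
Condition $\phi$ on an event of probability $p>0$, and let $\tilde\lambda_1\ge\tilde\lambda_2\ge\dots$ be the eigenvalues of the resulting covariance. With $\psi(t)=t-1-\ln t\ge0$,
\begin{equation}
\sum_k\psi(\tilde\lambda_k/\lambda_k)\le2\ln(1/p).
\end{equation}
In particular, $\tilde\lambda_k/\lambda_k\to1$.
\end{proposition}

\begin{proof}
The conditional law of $(\xi_1,\dots,\xi_n)$ has density at most $1/p$ relative to the standard Gaussian. Its relative entropy is therefore at most $\ln(1/p)$. Let $S$ be its covariance matrix. A Gaussian maximizes the entropy at fixed mean and covariance, so
\begin{equation}
\tr S-n-\ln\det S\le2\ln(1/p).
\end{equation}
Let $\tilde\lambda_k^{(n)}$ be the eigenvalues of $[C]_n^{1/2}S[C]_n^{1/2}$, in decreasing order. Then $\det S=\prod_k\tilde\lambda_k^{(n)}/\lambda_k$. The trace of a product of two positive matrices is at least the sum of the products of their eigenvalues taken in opposite order \cite{Bhatia}. This gives $\tr S\ge\sum_k\tilde\lambda_k^{(n)}/\lambda_k$, and hence $\sum_{k\le n}\psi(\tilde\lambda_k^{(n)}/\lambda_k)\le2\ln(1/p)$.

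The matrix $[C]_n^{1/2}S[C]_n^{1/2}$ is the leading block of the conditional covariance operator, which is compact. Thus $\tilde\lambda_k^{(n)}\to\tilde\lambda_k$, and Fatou's lemma completes the proof.
\end{proof}

The recomputed KL expansion of the rejection prior therefore has error $[1+o(1)]\Lambda_N$. Its coefficients are in general dependent, and its truncations need not be physical. The barrier prior built from the same GP reaches the same asymptotic accuracy with neither drawback.

\subsection{Priors for the QCD shear viscosity}

As a first example, choose a positive reference curve and write
\begin{equation}
\eta/s(T)=(\eta/s)_0(T)\,[1+f(T)] .
\end{equation}
Take $d=r=1$, $Lf=f$, and let $Y$ be the Sobolev space $H^1$. The bounds \eqref{eq:holder} follow from the Cauchy--Schwarz inequality, and $K$ is the set of positive viscosities in this space. Both theorems apply. For positivity alone, the pointwise softplus map of Ref.~\cite{GPL} is cheaper. The barrier becomes important when the constraints couple derivatives, as they do for the EoS.

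\subsection{Priors for the QCD EoS}

\subsubsection{Construction at finite density}

Let $x=(T,\mu_1,\dots,\mu_{d-1})$ range over a box $\Omega$ with $T>0$. Zero density corresponds to $d=1$, and the three charges $B,Q,S$ to $d=4$. In terms of the pressure $P(x)$, define
\begin{equation}
q=\nabla P=(s,n_1,\dots,n_{d-1}),\qquad \chi=\nabla^2P ,
\end{equation}
and the enthalpy density $w=e+P=x\cdot q$. A compression at fixed $n_i/s$ has $dq=q\,dt$, so that $dx=\chi^{-1}q\,dt$. From $dP=q\cdot dx$ and $de=x\cdot dq$ we obtain
\begin{equation}
c_s^2=q^{\mathsf T}\chi^{-1}q/w .
\end{equation}
Fix a maximum sound speed $\bar c\le1$. We call $P$ physical if, throughout $\Omega$,
\begin{equation}
P>0,\quad s>0,\quad\chi\succ0,\quad0<c_s^2<\bar c^{\,2}.
\label{eq:phys}
\end{equation}
For $d=1$ and $\bar c^{\,2}=1/2$ these are the conditions imposed in Refs.~\cite{GPL,Gong}.

Following Ref.~\cite{AER}, which treats one chemical potential, we combine stability and causality into one matrix. Define the block-diagonal matrix of size $r=d+3$,
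\begin{equation}
M[P]=P\oplus s\oplus\begin{pmatrix}\chi&q\\q^{\mathsf T}&\bar c^{\,2}w\end{pmatrix}.
\end{equation}
The Schur complement of $\chi$ in the last block is $\bar c^{\,2}w-q^{\mathsf T}\chi^{-1}q=w(\bar c^{\,2}-c_s^2)$. Hence Eq.~\eqref{eq:phys} is equivalent to $M[P]\succ0$. The matrix $M[P]$ is linear in $P$. Other linear conditions, such as $e>0$, can be appended as further blocks.

Let $\mathcal A\subsetneq\Omega$ be a closed \emph{anchor} set on which the EoS is regarded as known. It may contain a hadron-gas region, a high-temperature region, and the axis $\mu_i=0$. We need one physical reference EoS $P_0$ that has the desired behavior on $\mathcal A$ and is of class $C^3$ near $\Omega$. It need not be accurate elsewhere. We write
\begin{equation}
P=P_0\,(1+f).
\end{equation}
Choose an integer $\alpha\ge(d+5)/2$ and a length $\ell>0$, and set
\begin{gather}
Y=\{f\in H^\alpha(\Omega):\ f,\nabla f,\nabla^2f\ \text{vanish on }\mathcal A\},\nonumber\\
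\|f\|^2=\int_\Omega\big(f^2+\ell^{2\alpha}|\nabla^\alpha f|^2\big)\,dx ,
\label{eq:norm}\\
Lf=M[P_0]^{-1/2}\,M[P_0f]\,M[P_0]^{-1/2}.\nonumber
\end{gather}
For this $\alpha$, the space $H^\alpha$ embeds continuously in the functions whose second derivatives are H\"older continuous with exponent $1/2$ \cite{Adams}. Thus $Y$ is a closed subspace of $H^\alpha$, and Eq.~\eqref{eq:holder} holds. Since
\begin{equation}
X_f=M[P_0]^{-1/2}M[P]\,M[P_0]^{-1/2},
\end{equation}
$K$ consists exactly of those $f\in Y$ for which $P$ is physical. The eigenvalues of $X_f$ are those of $M[P_0]^{-1}M[P]$, so the barrier does not depend on the choice of units. Linear symmetries such as charge conjugation can be imposed by passing to a closed subspace of $Y$.

A suitable latent field is obtained by projecting a stationary GP orthogonally onto $Y$. One may use an RBF kernel, or a Mat\'ern kernel of smoothness $\nu>\alpha$; both give samples in $H^\alpha$. To check that $C$ is injective, note that a nonzero functional $\langle v,\cdot\rangle$ with $v\in Y$ is a nonzero distribution of compact support. Its variance is the integral of its squared Fourier transform against a strictly positive spectral density, and is therefore positive.

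Theorems~\ref{thm:map} and \ref{thm:opt} now apply to
\begin{equation}
P=P_0\,[1+F(\phi)],\qquad P_N=P_0\,[1+F(\phi_N)] .
\label{eq:prior}
\end{equation}
Every sample and every truncation satisfies Eq.~\eqref{eq:phys} at every point of $\Omega$. On $\mathcal A$, each reproduces the reference pressure, densities, second-order susceptibilities and speed of sound exactly. Conversely, every physical EoS with $P/P_0-1\in Y$ comes from exactly one latent field.

\subsubsection{Truncation error of the speed of sound}

The norm \eqref{eq:norm} controls the quantity that drives the hydrodynamic expansion. Put $\delta=c_L\|\phi-\phi_N\|/m(f)$. By Eqs.~\eqref{eq:holder} and \eqref{eq:lip},
\begin{equation}
(1-\delta)M[P]\preceq M[P_N]\preceq(1+\delta)M[P].
\end{equation}
The Schur complement is the minimum of the quadratic form of the last block over vectors with last component one. Both $w$ and $w(\bar c^{\,2}-c_s^2)$ therefore change by factors in $[1-\delta,1+\delta]$. For $\delta\le1/2$ this gives
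\begin{equation}
|c_{s,N}^2-c_s^2|\le\frac{2\delta\,\bar c^{\,2}}{1-\delta}\le4\delta\,\bar c^{\,2}.
\end{equation}
For $\delta>1/2$ the bound $4\delta\bar c^{\,2}$ is trivial, since both EoS are physical. The Cauchy--Schwarz inequality now yields
\begin{equation}
\E\sup_\Omega|c_{s,N}^2-c_s^2|\le4\bar c^{\,2}c_L\sqrt{\E[m(f)^{-2}]\,\Lambda_N}\,,
\end{equation}
where the expectation on the right is finite by Eq.~\eqref{eq:margin}.

Reference~\cite{GPL} measures errors in $L^2$, which does not control derivatives. Our upper bound extends to that criterion. If $\phi_N'$ is the $L^2$ KL truncation of $\phi$, Eq.~\eqref{eq:lip} gives
\begin{multline}
\E\|F(\phi)-F(\phi_N')\|_{L^2}^2\le\E\|\phi-\phi_N'\|_{L^2}^2\\
+\ell^{2\alpha}\,\E\|\nabla^\alpha(\phi-\phi_N')\|_{L^2}^2 .
\end{multline}
For a given GP and a given $N$, the last term can be made arbitrarily small by defining $F$ with a small $\ell$. The lower bounds of Theorem~\ref{thm:opt} are proved only in the norm \eqref{eq:norm}.

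\subsubsection{Phase transitions}

Individual samples are twice differentiable, whereas QCD may have a first-order line at finite density. The prior nevertheless reaches such an EoS, through arbitrarily sharp crossovers.

\begin{proposition}\label{prop:support}
Let $P_*$ be Lipschitz near $\Omega$, with $M[P_*]\succeq0$ there in the sense of distributions. Suppose that $P_*$ is $C^2$ near $\mathcal A$ and agrees with $P_0$ to second order on $\mathcal A$. Then every neighborhood of $P_*$ in the uniform norm has positive prior probability. If $P_*$ is $C^2$ near all of $\Omega$, the same holds in the $C^2$ norm.
\end{proposition}

The matrix condition holds for any convex $P_*$ with $M[P_*]\succeq0$ almost everywhere, because the singular part of the Hessian of a convex function is positive semidefinite. It thus allows density jumps and divergent susceptibilities.

\begin{proof}
Open subsets of $K$ have positive probability, and $\|\cdot\|$ controls the $C^2$ norm. It is therefore enough to approximate $P_*$ by $P_0(1+f)$ with $f\in K$.

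Put $u=P_*-P_0$. Near $\Omega$ we have $M[P_0]\succeq aI$ for some $a>0$. By linearity, $M[P_0+(1-t)u]\succeq taI$ for $0<t<1$.

Next, let $\vartheta_\rho$ be a smooth cutoff that equals one within distance $\rho$ of $\mathcal A$, vanishes beyond distance $3\rho$, and has $\nabla^j\vartheta_\rho=O(\rho^{-j})$. On its support, Taylor's theorem gives $\nabla^ju=o(\rho^{2-j})$ for $j\le2$. Hence $\vartheta_\rho u\to0$ in $C^2$. For small $\rho$, the function $v=(1-t)(1-\vartheta_\rho)u$ vanishes near $\mathcal A$ and satisfies $M[P_0+v]\succeq\frac12taI$.

Now convolve $v$ with a smooth probability density $\omega_h$ supported in a ball of radius $h$. Convolution commutes with every entry of $M$ except the one containing $x\cdot\nabla$. There the difference is $\int y\cdot\nabla v(x-y)\,\omega_h(y)\,dy=O(h)$, since $v$ is Lipschitz. Also, $M[P_0]*\omega_h\to M[P_0]$ uniformly. Thus, uniformly on $\Omega$,
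\begin{equation}
M[P_0+v*\omega_h]=M[P_0+v]*\omega_h+o(1),
\end{equation}
which is positive definite for small $h$.

The function $(v*\omega_h)/P_0$ is $C^3$ and vanishes near $\mathcal A$. One more mollification changes it arbitrarily little in $C^2$ and produces an element of $K$. Choosing $t$, $\rho$ and $h$ small, in that order, gives uniform approximation of $P_*$. If $P_*$ is $C^2$, every step also converges in $C^2$.
\end{proof}

\subsection{Implications for emulator-based inference}

The inputs of an emulator are the independent normal variables $\xi_1,\dots,\xi_N$. Any design in $\mathbb R^N$ is admissible, and the EoS depends smoothly on the inputs. The minimization \eqref{eq:F} is needed to prepare the EoS table at each design point. It is not needed during Markov chain sampling of the emulated likelihood, and neither is a physicality test or a fitted prior density. Since the latent measure is Gaussian, the preconditioned Crank--Nicolson method \cite{Cotter} applies directly.

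The truncation bound also carries over to the posterior, by a standard stability argument \cite{Stuart}. Assume that the negative log-likelihood $\Phi\ge0$ is Lipschitz on $K$ with constant $c_\Phi$. This is a hypothesis on the forward model, which we do not prove for hydrodynamic simulations. Let $\pi$ and $\pi_N$ be the latent posteriors with weights $e^{-\Phi(f)}$ and $e^{-\Phi(f_N)}$, and put $Z=\E\,e^{-\Phi(f)}$. The square roots $U$ and $U_N$ of these weights differ by at most $c_\Phi\|\phi-\phi_N\|/2$. Writing $\|\cdot\|_2$ for the root mean square under the prior, the Hellinger distance obeys
\begin{align}
d_{\rm H}(\pi,\pi_N)&=\frac1{\sqrt2}\Big\|\frac U{\|U\|_2}-\frac{U_N}{\|U_N\|_2}\Big\|_2\nonumber\\
&\le\frac{\sqrt2\,\|U-U_N\|_2}{\|U\|_2}\le c_\Phi\sqrt{\frac{\Lambda_N}{2Z}} .
\end{align}

\section{Conclusion}

We have constructed a nonparametric prior for the QCD equation of state, with any number of chemical potentials, that is stable, causal and matched to known input by construction. It is the image of a Gaussian measure under a diffeomorphism, so no sample is rejected and no physical EoS in the chosen function space is excluded.

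For this prior, a simple latent measure and an accurate parametrization are compatible. The truncation error is at most that of the unconstrained GP. Neither a recomputed KL basis nor a nonlinear reconstruction from linear latent functionals can save more than $\lceil\Delta\rceil$ parameters, and their relative advantage in error vanishes as $N$ grows.

The construction requires one physical reference EoS and one convex minimization per sample. It applies on bounded domains with $T>0$, and it represents first-order transitions only as limits. The prior differs from the rejection prior, and its correlations depend on $\tau$ and $\ell$ as well as on the kernel. The values of $\Delta$ and of the required $N$ for realistic kernels remain to be computed, which can be done without running any collision simulation.

\appendix
\section{Numerical approximation of the pushforward}

To find the KL modes, expand the latent field in a finite basis of functions in $Y$. If $\Sigma$ is the covariance of the coefficients and $\Gamma$ is the Gram matrix in the norm of $Y$, the approximate modes solve $\Sigma\Gamma v=\lambda v$.

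In practice, Eq.~\eqref{eq:F} is minimized over $K\cap V_n$, where $V_n$ is the span of the first $n$ modes. The resolution $n\ge N$ is independent of the number $N$ of inferred parameters. The proof of Theorem~\ref{thm:map} applies with $V_n$ in place of $Y$. The resulting map $F_n$ is therefore exactly physical and satisfies Eq.~\eqref{eq:lip}. If $\Pi_n$ projects onto $V_n$, then $\Pi_nF(\phi)\in K$ for large $n$, and strong convexity gives
\begin{equation}
\tfrac12\|F_n(\phi)-F(\phi)\|^2\le\mathcal I(\Pi_nF(\phi))-\mathcal I(F(\phi))\to0 .
\end{equation}
Any approximate solution $g\in K$ comes with an error bound, by Eqs.~\eqref{eq:inverse} and \eqref{eq:lip}:
\begin{equation}
\|g-F(\phi)\|\le\|g+\tau\nabla B(g)-\phi\| .
\end{equation}

The coefficients $z_k$ of $F_n(\phi_n)=\sum_{k\le n}z_ke_k$ have an explicit density on $K\cap V_n$. A change of variables using Eq.~\eqref{eq:inverse} gives
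\begin{equation}
p(z)=\det[I+\tau\nabla^2B]_n\prod_{k\le n}\frac{e^{-(z_k+\tau\partial_kB)^2/2\lambda_k}}{\sqrt{2\pi\lambda_k}} .
\end{equation}

Finally, the integral in Eq.~\eqref{eq:barrier} may be replaced by the midpoint rule $B_h$ on cubes of side $h$. Let $m_h$ be the smallest eigenvalue of $X_f$ over the nodes. The inequality $h^dm_h^{-\kappa}\le\kappa+1+B_h$ then replaces Lemma~\ref{lem:margin}, and the proof of Theorem~\ref{thm:map} goes through with positivity required at the nodes. The minimizer satisfies $\|f\|\le\|\phi\|$ and
\begin{equation}
m_h\ge h^{d/\kappa}\big[\kappa+1+\|\phi\|^2/2\tau\big]^{-1/\kappa}.
\end{equation}
By Eq.~\eqref{eq:holder}, it is physical on all of $\Omega$ whenever
\begin{equation}
m_h>c_L\|f\|\,(\sqrt d\,h/2)^{1/2}.
\end{equation}
Since $d/\kappa<1/2$, this condition is guaranteed once $h$ is below a threshold that depends on the sample only through $\|\phi\|$. The threshold is conservative, and the condition can instead be checked directly on the computed solution.

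\end{document}
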